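\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{Def}[lemma]{Definition}
\newtheorem{Ques}{Problem}
\numberwithin{equation}{subsection}

\newcommand{\kk}{{\bf k}}
\newcommand{\bD}{{\bf D}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\ot}{\otimes}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Koszul and Calabi-Yau properties of homogeneous algebras with two relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marcos and Volkov divided the $s$-homogeneous algebras with two relations into eleven series and asked for a criterion of $s$-Koszulity in four of them. We give such a criterion for the series defined by twisted potentials. A nonzero twisted potential of degree at least four in two variables defines a twisted $3$-Calabi-Yau algebra if and only if no nonzero relation has a linear factor, and if and only if the algebra is a domain. This proves the $s$-Koszulity conjectured by Marcos and Volkov in their undecided case and completes the list of $\Ext$-algebras of $s$-Koszul algebras with two relations. We show that in the other three series $s$-Koszulity cannot be checked in any bounded range of degrees. We also give a factorization condition under which an algebra with two relations has global dimension two.
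\end{abstract}

\section{Introduction}

Let $\kk$ be an algebraically closed field of any characteristic. We study algebras $\Lambda=T_\kk V/(R)$, where $V$ is a finite dimensional space, $s\ge 3$, and $R\subset V^{\ot s}$ has dimension two. For one relation the homological properties of $\Lambda$ were determined by Dicks \cite{Dic}. In that case $s$-Koszulity in the sense of Berger \cite{B} is equivalent to the extra condition, which concerns only degrees less than $2s$.

Marcos and Volkov \cite{MV} classified the pairs $(A,M)=\big((\Lambda^!)^{(s)},(\Lambda^!)^{(s,1)}\big)$ that occur for two relations. Their answer consists of eleven series, called Conditions 1--11 in \cite[Subsection 5.1]{MV}. The algebra $\Lambda$ is $s$-Koszul under Conditions 1--6 and is not under Condition 9. For Conditions 7, 8, 10 and 11 they reduced $s$-Koszulity to an equality of Hilbert series and asked for a criterion that is easy to check \cite[Problem 4]{MV}. They also decided which algebras $A\ltimes M$ are $\Ext$-algebras of $s$-Koszul algebras, apart from the case 8(b), where they expected a positive answer \cite[Problem 2]{MV}.

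Up to a free factor, the algebras of Condition 8 are defined by twisted potentials in two variables, and for these $s$-Koszulity amounts to the twisted $3$-Calabi-Yau property. The case $s=3$ is well understood. It is the case of the cubic regular algebras of Artin, Schelter, Tate and Van den Bergh \cite{AS,ATV}. Mori and Ueyama \cite{MU} proved in characteristic zero that an untwisted potential of degree four in two variables is Calabi-Yau exactly when its algebra is a domain. Iyudu and Shkarin \cite{IS} listed all twisted potentials of this degree in characteristic different from $2$ and $3$. For $s\ge 4$ the algebras grow exponentially, and particular potentials were treated in \cite{MV} by means of Gr\"obner bases.

We settle Condition 8 for all $s$ and all potentials: the algebra is $s$-Koszul if and only if no nonzero element of $R$ has a linear factor (Theorem \ref{crit}). For $s=3$ this is the condition defining the geometric quintuples of Van den Bergh \cite{VdB}. The theorem describes all connected graded twisted $3$-Calabi-Yau algebras generated by two elements of degree one and shows that they are domains. The case 8(b) follows by a short calculation. The proof takes from \cite{ATV} the idea of a sequence of points along which the Hessian of the potential has rank one. We construct such sequences over skew fields, using the methods of Cohn \cite{C1,C2,C3}.

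It is natural to hope that a test in bounded degrees works for all algebras with two relations. We show that this fails under each of Conditions 7, 10 and 11 (Theorem \ref{unb}). The examples depend on a root of unity, like the known families with infinitely many Hilbert series \cite{An2,FGL,IS2}; the new feature is that two relations suffice. We do not obtain a complete criterion for these three series, but for Condition 11 we prove an explicit sufficient one (Theorem \ref{inert}). All results are collected in Subsection \ref{main_res}.

\section{Preliminary results}

Here we fix the notation and state the facts on free algebras and skew fields that are used later.

\subsection{Algebras with two relations}

Put $F=T_\kk V$ and $F_+=VF$. A homogeneous polynomial is {\it reducible} if it is a product of two elements of $F_+$. Graded submodules of free $F$-modules are free, so they have a rank. For $\phi\in V^*$ and $g\in F_+$, we write $\partial_\phi g$ and $g\partial_\phi$ for the results of applying $\phi$ to the first and to the last tensor factor of $g$.

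The generalized Koszul complex of $\Lambda=F/(R)$ begins with
$$
K_3=(RV\cap VR)\ot\Lambda\rightarrow K_2=R\ot\Lambda\rightarrow K_1=V\ot\Lambda\rightarrow K_0=\Lambda\rightarrow\kk\rightarrow 0.
$$
It is always exact at $K_0$ and $K_1$, and it is exact everywhere if and only if $\Lambda$ is $s$-Koszul. The extra condition means exactness at $K_2$ in degrees less than $2s$ (see \cite{B} and \cite[Subsection 2.2]{MV}). The four series that concern us are the following.
\begin{itemize}
\item Condition 7: $R$ contains the $s$-th power of a nonzero linear form, and $\Lambda$ is not one of the algebras of Conditions 1--6, whose relations involve only two variables.
\item Condition 8: $\Lambda$ is the free product of a free algebra and the algebra $\bD(w)$ of a twisted potential $w$ in two variables, $K_3=w\ot\Lambda$, and $K_i=0$ for $i>3$.
\item Condition 10: $R=\langle af,fb\rangle$, where $a,b\in V$ are linearly independent and $f$ is not proportional to a power of $a$, $b$ or $ba$. Here $K_3=afb\ot\Lambda$ and $K_i=0$ for $i>3$.
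\item Condition 11: $RV\cap VR=0$.
\end{itemize}
By the proof of \cite[Theorem 4.5.2]{MV}, if $d$ is the least degree in which $K$ is not exact, then $\dim\Lambda_d$ is greater than the value that exactness would give.

\subsection{Skew fields}

All skew fields contain $\kk$ in the centre, and $\kk$ acts centrally on all bimodules. We use two theorems of Cohn (see \cite[Chapters 2 and 7]{C3} and \cite[Chapter 5]{C2}).
\begin{itemize}
\item Any two skew fields embed in a common one over $\kk$.
\item The tensor ring $T_E(P)$ of a bimodule $P$ over a skew field $E$ embeds in a skew field with the following property. A matrix over $T_E(P)$ has rank at most $r$ over this skew field if and only if it is a product of two matrices over $T_E(P)$, the first of which has $r$ columns.
\end{itemize}
For the ring $F$ this skew field is the free field, which we denote by $\DD$.

\begin{lemma}\label{inner}
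If a matrix over $F$ has homogeneous rows and rank at most $r$ over $\DD$, then its rows lie in a graded left submodule of rank at most $r$.
\end{lemma}
\begin{proof}
The rows lie in a submodule $G$ with $r$ generators. The top degree components of the elements of $G$ span a graded submodule containing the rows. A homogeneous basis of this submodule lifts to a basis of $G$, and so has at most $r$ elements.
\end{proof}

Call a skew field $E$ {\it large} if it contains $\DD$ and satisfies the following condition. Whenever $\lambda\in E\setminus\kk$ and $T\in M_2(E)$ is such that $T-\alpha$ is invertible for all $\alpha\in\kk$, there is $\Pi\in GL_2(E)$ with $T\Pi=\Pi\lambda$. The next lemma is also due to Cohn (see \cite{C1} and \cite[Chapter 8]{C2}). We include a proof of the form that we need.

\begin{lemma}\label{large}
Every skew field embeds in a large one. If $E$ is large and $\lambda\in E\setminus\kk$, then the map $\xi\mapsto\xi\lambda-\lambda\xi$ is surjective on $E$.
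\end{lemma}
\begin{proof}
By the usual transfinite iteration, it suffices to find $\Pi$ over an extension for one pair $(T,\lambda)$. As $\kk$ is algebraically closed, the field $\kk(z)$ acts on the row space $E^2$ from the right through $T$, and on $E$ from the left through $\lambda$. Put $P=E^2\ot_{\kk(z)}E$. The column $\pi$ with entries $(1,0)\ot1$ and $(0,1)\ot 1$ satisfies $T\pi=\pi\lambda$. Let $\Pi$ be the matrix over $T_E(P\oplus P)$ formed by the two copies of $\pi$. If $\Pi$ were a column times a row, then one of these factors would have entries in $E$. This is impossible, since the entries of $\pi$ are left independent over $E$ and the two columns lie in different summands. So $\Pi$ is invertible over a skew field.

For the second claim take $T=\left(\begin{smallmatrix}\lambda&c\\0&\lambda\end{smallmatrix}\right)$ and a column $(a,b)^\top$ of $\Pi$ with $b\ne0$. Then $b$ commutes with $\lambda$, and $\xi=ab^{-1}$ satisfies $\xi\lambda-\lambda\xi=c$.
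\end{proof}

\section{Twisted potentials in two variables}

In this section $V$ has the basis $x_1=x$, $x_2=y$, and $\partial_1,\partial_2$ correspond to the dual basis. We identify $\phi\in V^*$ with the row $(\phi(x),\phi(y))$. Let $0\ne w\in V^{\ot(s+1)}$ be a $\nu$-twisted potential, where $\nu\in GL(V)$. This means that $\partial_\phi w=w\partial_{\phi\nu}$ for all $\phi\in V^*$, and it implies $\nu^{\ot(s+1)}(w)=w$. Put
$$
R=\{\partial_\phi w\mid\phi\in V^*\},\qquad f_j=w\partial_j,\qquad \Lambda=\bD(w)=F/(R).
$$
Let $X=(x,y)$, and let $H=(\partial_iw\partial_j)$ be the Hessian of $w$. The entries of $XH$ span $R$, and so do those of $HX^\top$. Left multiplication by these matrices gives a complex
\begin{equation}\label{cx}
0\rightarrow\Lambda(-s-1)\xrightarrow{X^\top}\Lambda^2(-s)\xrightarrow{H}\Lambda^2(-1)\xrightarrow{X}\Lambda\rightarrow\kk\rightarrow0,
\end{equation}
which can have homology only at its two leftmost nonzero terms.

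Until Subsection \ref{critsec} we assume that
\begin{equation}\label{geo}
\mbox{no nonzero element of $R$ has a linear left factor.}
\end{equation}
Then $\dim R=2$. Indeed, otherwise $w=uf=fv$ with $u,v\in V$ and $f\in R$, which forces $f\in\kk u^s$.

\subsection{Factorizations}

\begin{lemma}\label{irr}
No nonzero element of $R$ is reducible.
\end{lemma}
\begin{proof}
Suppose that $0\ne f=\partial_\phi w=gh$ with $g,h\in F_+$ and $\deg g$ minimal. By \eqref{geo}, $\deg g\ge2$ and $\partial_\phi f\ne0$. We have $\partial_\phi f=\partial_\phi w\partial_{\phi\nu}=f\partial_{\phi\nu}$, that is, $(\partial_\phi g)h=g(h\partial_{\phi\nu})\ne 0$. Hence $\partial_\phi g$ is a left factor of $g$, contrary to minimality.
\end{proof}

In particular, \eqref{geo} also holds for the $\nu^{-1}$-twisted potential obtained by reversing all words in $w$.

\begin{lemma}\label{atom}
If $L$ is a graded left ideal of rank at most two and $R\subset L\subset F_+$, then $L=FR$ or $L=F_+$.
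\end{lemma}
\begin{proof}
Suppose first that $R\not\subset F_+L$. Then $L$ has a homogeneous basis $f,g$ with $f\in R$, and $R\cap Fg\ne 0$. Lemma \ref{irr} gives $g\in R$, so $L=FR$.

It remains to show that the set $\mathcal S$ of graded left ideals $L\subsetneq F_+$ of rank at most two with $R\subset F_+L$ is empty. Let $L\in\mathcal S$, and note that $w\in F_+L$.

If $L_1\ne0$, then after a change of basis $L=Fx+Fgy$ with $g\in F_+$. So $w\partial_2\in F_+g$, contrary to Lemma \ref{irr}. Thus $L_1=0$. If $\dim L_2=2$, then $L=FL_2$. The annihilator of $L_2$ is a plane in $V^*\ot V^*$, so it contains a nonzero tensor $\phi\ot\psi$. Then $(w\partial_\psi)\partial_\phi=0$ and $w\partial_\psi$ has a linear right factor, which is again impossible. Thus $\dim L_2\le1$.

Now choose $L\in\mathcal S$ whose first nonzero component $L_d$ has the least possible degree, and choose $\psi$ with $L_d\partial_\psi\ne0$. The left ideal $L'=L\partial_\psi\subset F_+$ has rank at most two. For $f=w\partial_\psi$, both polynomials $\partial_if=(\partial_iw)\partial_\psi$ belong to $L\cap L'$. Since $f$ is irreducible, $L\cap L'$ has rank at least two. Hence $L+L'$ has rank at most two. Its linear part $L_2\partial_\psi$ has dimension at most one, so $L+L'\in\mathcal S$. But $L'_{d-1}\ne0$, a contradiction.
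\end{proof}

For $f\in R$ put $\Theta_f=(\partial_if\partial_j)$, so that $f=X\Theta_fX^\top$. We abbreviate $\Theta_{f_j}$ to $\Theta_j$. Then
\begin{equation}\label{TH}
X\Theta_{\partial_\phi w}=\phi H,\qquad \Theta_{w\partial_\psi}X^\top=H\psi^\top.
\end{equation}
Identify the left module $F_{\ge2}$ with the row module $F^4$ by means of the basis $xx,yx,xy,yy$. Let $G_f$ be the $4\times4$ matrix whose rows are $f_1,f_2,\partial_1f,\partial_2f$.

\begin{coro}\label{ranks}
If $0\ne f\in R$, then over $\DD$ the matrix $\Theta_f$ is invertible and $G_f$ has rank at least three.
\end{coro}
\begin{proof}
If $\Theta_f$ were a column times a row over $F$, then $f$ would be reducible. If $G_f$ had rank at most two, then by Lemma \ref{inner} its rows would lie in a graded left ideal $L\subset F_{\ge2}$ of rank at most two. By Lemma \ref{atom}, $L=FR$. This is impossible because $L_{s-1}\ne0$.
\end{proof}

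\subsection{Points over skew fields}

A {\it point} over a skew field $E$ is a $\kk$-linear map $p:V\rightarrow E$, which we identify with the row $(p(x),p(y))$. A polynomial of degree $d$ is evaluated at $d$ points by the rule
$$(v_1\cdots v_d)(p_1,\dots,p_d)=p_1(v_1)\cdots p_d(v_d).$$
Matrices are evaluated entrywise. The inclusion $V\subset\DD$ is a point, denoted by $\iota$.

\begin{Def}{\rm
A sequence $(p_i)$ of nonzero points, indexed by an interval of $\bZ$, is {\it good} if, for any $s$ consecutive points $p_i,\dots,p_{i+s-1}$ and any nonzero $f\in R$, we have $f(p_i,\dots,p_{i+s-1})=0$ and the matrix $\Theta_f(p_{i+1},\dots,p_{i+s-2})$ is invertible.
}\end{Def}

Note that the vanishing of $R$ at $(p_0,\dots,p_{s-1})$ is equivalent to each of the equalities $p_0H(p_1,\dots,p_{s-1})=0$ and $H(p_0,\dots,p_{s-2})p_{s-1}^\top=0$.

\begin{lemma}\label{test}
Let $R$ vanish at the nonzero points $p_0,\dots,p_{s-1}$, and evaluate the matrices $\Theta_f$ at $(p_1,\dots,p_{s-2})$.
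\begin{enumerate}
\item $\Theta_f$ is invertible if and only if $p_0\Theta_f\ne0$ and $\Theta_fp_{s-1}^\top\ne0$.
\item If the sequence is good, then $H(p_0,\dots,p_{s-2})$ and $H(p_1,\dots,p_{s-1})$ have rank one, and the right kernel of the latter is spanned by $(1,\lambda)^\top$ with $\lambda\notin\kk$.
\end{enumerate}
\end{lemma}
\begin{proof}
Complete the row $p_0$ and the column $p_{s-1}^\top$ to bases. In these bases the upper left entry of $\Theta_f$ is $p_0\Theta_fp_{s-1}^\top=0$, which gives the first claim. The two values of $H$ are singular, and they are nonzero by \eqref{TH}. By the same formula, the right kernel in question contains no nonzero vector of $\kk^2$.
\end{proof}

Let $\OO$ be $E[[\tau]]$ or $E[[\tau,\varepsilon]]$, with central variables. It is a local subring of the skew field $E((\tau))((\varepsilon))$. A {\it lift} of a point or a vector over $E$ is a point or a vector over $\OO$ with the given constant term.

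\begin{lemma}\label{solve}
Let $E$ be large and $\lambda\in E\setminus\kk$. Suppose that $\Theta_f(p_1,\dots,p_{s-2})$ is invertible for all nonzero $f\in R$. Then the solutions $\pi\in E^2$ of
\begin{equation}\label{eig}
\Theta_1(p_1,\dots,p_{s-2})\pi+\Theta_2(p_1,\dots,p_{s-2})\pi\lambda=0
\end{equation}
span the right space $E^2$. If $p_1,\dots,p_{s-2}$ are lifted arbitrarily to $E[[\tau]]$, then each solution lifts to a solution of the lifted equation.
\end{lemma}
\begin{proof}
For $T=-\Theta_2^{-1}\Theta_1$ and $\alpha\in\kk$, the matrix $T-\alpha=-\Theta_2^{-1}\Theta_{f_1+\alpha f_2}$ is invertible. Hence $T\Pi=\Pi\lambda$ for some invertible $\Pi$, and the columns of $\Pi$ are solutions. For $\pi=\Pi\xi$ the left side of \eqref{eig} equals $\Theta_2\Pi(\xi\lambda-\lambda\xi)$, which takes all values in $E^2$ by Lemma \ref{large}. So the coefficients of a lift can be found one after another.
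\end{proof}

By \eqref{TH}, equation \eqref{eig} with $\pi=p_{s-1}^\top$ says that $H(p_1,\dots,p_{s-1})(1,\lambda)^\top=0$.

\begin{lemma}\label{spread}
Let $(p_i)$ be a good sequence containing $p_0,\dots,p_{s-1}$. Any lifts $\tilde p_1,\dots,\tilde p_{s-1}$ for which $H(\tilde p_1,\dots,\tilde p_{s-1})$ is singular extend to a good lift of the whole sequence.
\end{lemma}
\begin{proof}
A singular $2\times2$ matrix over $\OO$ with nonzero constant term is equivalent over $\OO$ to ${\rm diag}(1,0)$. So the left and right kernel vectors of its constant term lift to kernel vectors. By Lemma \ref{test}, we can therefore lift $p_0$ in such a way that $R$ vanishes at $(\tilde p_0,\dots,\tilde p_{s-1})$. Then $H(\tilde p_0,\dots,\tilde p_{s-2})$ is singular, and we continue to the left. We proceed to the right in the same way. The lifted matrices $\Theta_f$ are invertible because their constant terms are.
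\end{proof}

\begin{prop}\label{exist}
Over some skew field there is a good sequence indexed by $\bZ$.
\end{prop}
\begin{proof}
It suffices to find arbitrarily long finite good sequences. Indeed, good sequences indexed by $[-n,n]$ over skew fields $E_n$ give the required sequence over a nonprincipal ultraproduct of the $E_n$.

To begin, take a large $E$, an element $\lambda\in E\setminus\kk$, and $p_1=\dots=p_{s-2}=\iota$. By Corollary \ref{ranks} and Lemma \ref{solve}, equation \eqref{eig} has a nonzero solution $p_{s-1}^\top$. Let $p_0$ be a nonzero vector in the left kernel of $H(p_1,\dots,p_{s-1})$. Then $(p_0,\dots,p_{s-1})$ is good.

Now let $(p_{-n},\dots,p_{s-1})$ be good, where $n\ge0$, over a skew field $E$ that we may assume large. We will deform this sequence so that a further point can be added. By Lemma \ref{test}, the column $\pi=p_{s-1}^\top$ solves \eqref{eig} for some $\lambda\notin\kk$. Choose a solution $\pi'$ right independent of $\pi$. Put
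$$\tilde p_j=(1-\tau)p_j+\tau\iota\qquad(1\le j\le s-2),$$
and lift $\pi,\pi'$ to solutions $\tilde\pi,\tilde\pi'$ by Lemma \ref{solve}. They form a basis of $E((\tau))^2$. Finally, put
$$\tilde p_{s-1}^\top=\tilde\pi+\varepsilon\tilde\pi',\qquad\tilde p_s=(1,\lambda).$$
Then $R$ vanishes at $(\tilde p_1,\dots,\tilde p_s)$, and Lemma \ref{spread} gives a good sequence $(\tilde p_{-n},\dots,\tilde p_{s-1})$. It remains to show that $\Theta=\Theta_f(\tilde p_2,\dots,\tilde p_{s-1})$ is invertible for $0\ne f=\partial_\phi w$. We use Lemma \ref{test}.

By \eqref{TH}, the first entry of $\tilde p_1\Theta$ is $\phi\,\Theta_1(\tilde p_1,\dots,\tilde p_{s-2})(\tilde\pi+\varepsilon\tilde\pi')$. It is nonzero, since a nonzero row cannot annihilate both $\tilde\pi$ and $\tilde\pi'$.

Suppose that $\Theta\tilde p_s^\top=0$, that is, $(\partial_if)(\tilde p_2,\dots,\tilde p_s)=0$ for $i=1,2$. Let $\tilde G$ be obtained from $G_f$ by evaluating the first two rows at $(\tilde p_1,\dots,\tilde p_{s-2})$ and the last two at $(\tilde p_2,\dots,\tilde p_{s-2})$. (For $s=3$ the last two rows are constant.) Then $\tilde G$ annihilates the column $\binom{\tilde p_{s-1}^\top}{\tilde p_{s-1}^\top\lambda}$. Comparing powers of $\varepsilon$, we get
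$$
\tilde G\binom{\tilde\pi}{\tilde\pi\lambda}=\tilde G\binom{\tilde\pi'}{\tilde\pi'\lambda}=0.
$$
So $\tilde G$ has rank at most two over $E((\tau))$, and hence over $E(\tau)$. But $\tilde G$ is a matrix over $E[\tau]$ whose value at $\tau=1$ is $G_f$. Rank cannot increase under this specialization, so we have a contradiction with Corollary \ref{ranks}.
\end{proof}

Let $(p_i)_{i\in\bZ}$ be good. By Lemma \ref{test}, $p_i(x)\ne0$ for all $i$. Replacing $p_i$ by $e_{i-1}p_ie_i^{-1}$, where $e_0=1$ and $e_i=e_{i-1}p_i(x)$, we obtain a good sequence of the form $p_i=(1,\lambda_i)$. We call such a sequence {\it normalized}. By Lemma \ref{test} again, $\lambda_i\notin\kk$.

\subsection{The Hilbert series}\label{hs}

Fix a normalized good sequence $(p_i)_{i\in\bZ}$ over $E$. For $0\ne f\in R$, the values of $f\partial_1$ and $f\partial_2$ at $(p_i,\dots,p_{i+s-2})$ form the nonzero row $p_i\Theta_f$, and this row annihilates $(1,\lambda_{i+s-1})^\top$. Hence
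\begin{equation}\label{nz}
(f\partial_2)(p_i,\dots,p_{i+s-2})\ne0.
\end{equation}
So the elements $c_j=(f_j\partial_2)(p_0,\dots,p_{s-2})$, $j=1,2$, are linearly independent over $\kk$, and $\mu=-c_2^{-1}c_1$ does not lie in $\kk$.

We regard $E\ot\Lambda$ as an $(E,\Lambda)$-bimodule. For $u\in E\ot\Lambda$ and $h=\sum e\ot a$, put $u*h=\sum eua$. We also need the module
$$N=\big(\kk(z)\ot\Lambda\big)\big/(y-zx)\big(\kk(z)\ot\Lambda\big),$$
whose Hilbert series is taken over $\kk(z)$. For any $\lambda\in E\setminus\kk$, the quotient of $E\ot\Lambda$ by $E(y-\lambda x)\Lambda$ is $E\ot_{\kk(z)}N$, where $z$ acts on $E$ as $\lambda$.

Let $\Omega\subset E\ot\Lambda$ be the graded subbimodule whose component $\Omega_d$ is the kernel of the map $e\ot a\mapsto e\,a(p_1,\dots,p_d)$. It contains the elements $u_j=x^{j-1}y-\lambda_jx^j$ for $j\ge1$.

\begin{lemma}\label{omega}
We have $\Omega=\sum_{j=1}^{s-1}Eu_j\Lambda$ and $u_{s-1}*(y-\mu x)\in\sum_{j=1}^{s-2}Eu_j\Lambda$.
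\end{lemma}
\begin{proof}
For a word $g=v_1\cdots v_d$ in $x,y$, induction on $d$ gives
\begin{multline}\label{taylor}
x^ig=g(p_{i+1},\dots,p_{i+d})x^{i+d}\\
+\sum_{j:\,v_j=y}(v_1\cdots v_{j-1})(p_{i+1},\dots,p_{i+j-1})\,u_{i+j}\,v_{j+1}\cdots v_d.
\end{multline}
For $i=0$ this shows that the $u_j$ generate $\Omega$. Apply \eqref{taylor} by linearity to a nonzero $f\in R$. The left side and the first term vanish, and the coefficient of $u_{i+s}$ is nonzero by \eqref{nz}. Hence the generators $u_j$ with $j\ge s$ are redundant.

Now apply \eqref{taylor} with $i=0$ to $\partial_1w+\lambda_0\partial_2w$. The coefficient of $u_s$ is $f_2(p_0,\dots,p_{s-1})=0$, and the terms containing $u_{s-1}$ are $c_1u_{s-1}x+c_2u_{s-1}y$. This gives the second claim.
\end{proof}

\begin{prop}\label{exact}
The complex \eqref{cx} is exact.
\end{prop}
\begin{proof}
Since $u_1=y-\lambda_1x$, Lemma \ref{omega} gives the coefficientwise inequalities
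$$
\HH_\Lambda\le\frac1{1-t}+\sum_{j=1}^{s-2}t^j\HH_\Lambda+t^{s-1}\HH_N,\qquad
\HH_N\le\frac1{1-t}+\sum_{j=2}^{s-2}t^j\HH_\Lambda+t^{s-1}\HH_N.
$$
Both become equalities if $\HH_\Lambda$ and $\HH_N$ are replaced by $h$ and $(1-t)h$, where
$$h=\sum h_dt^d=\frac{1}{1-2t+2t^s-t^{s+1}}=\frac1{(1-t)(1-t-\dots-t^{s-1}+t^s)}.$$
Induction on the degree therefore gives $\HH_\Lambda\le h$ and $\HH_N\le(1-t)h$.

Suppose that \eqref{cx} is exact in degrees less than $d$. For $i<d$ we then have $\dim\Lambda_i=h_i$ and $\dim N_i\le\dim\Lambda_i-\dim\Lambda_{i-1}$, so left multiplication by $y-zx$ is injective on $\kk(z)\ot\Lambda_{i-1}$. In particular, $X^\top$ is injective on $\Lambda_{d-s-1}$. Thus in degree $d$ the complex can have homology only at $\Lambda^2(-s)$. The dimension of this homology is $\dim\Lambda_d-h_d\le0$.
\end{proof}

\subsection{Absence of zero divisors}

\begin{prop}\label{dom}
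The algebra $\Lambda$ is a domain.
\end{prop}
\begin{proof}
For a normalized good sequence $p=(p_i)_{i\in\bZ}$ over $E$, define
$$\ev_i:\kk(z)\ot\Lambda_d\rightarrow E,\qquad r\ot a\mapsto r(\lambda_i)\,a(p_i,\dots,p_{i+d-1}).$$
This map factors through $N_d$. Let $Z(p)$ be the set of pairs $(i,g)$, with $g\in\kk[z]\ot\Lambda$ homogeneous, such that $\ev_i(g)=0$. The intersection of a chain of such sets is again of this form: take the ultraproduct over an ultrafilter containing all the tails of the descending chain. By Zorn's lemma, we can choose $p$ with $Z(p)$ minimal.

We prove by induction on $d$ that all the maps $\ev_i$ are injective on $\Lambda_d$ and on $N_d$. This suffices, because $\ev_1(ab)=\ev_1(a)\ev_{1+\deg a}(b)$ for homogeneous $a,b\in\Lambda$. The case $d=0$ is clear. In the inductive step we may shift the sequence and assume that $i=1$.

Let $g$ belong to $\Lambda_d$ (the first case) or to $\kk[z]\ot\Lambda_d$ (the second case), and let $\ev_1(g)=0$. Substituting $\lambda_1$ for $z$, we obtain an element of $\Omega$. By Lemma \ref{omega} it has the form
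$$\hat g=\sum_{j=1}^{s-1}u_j*g_j,\qquad g_j=\sum_l e_{jl}\ot a_{jl}\in E\ot\Lambda_{d-j}.$$
Suppose that $E'\supset E$ and that $\tilde p$ is a normalized good lift of $p$ to $E'[[\tau]]$, with $\tilde\lambda_j=\lambda_j+\tau\delta_j+\cdots$. In the second case suppose also that $\tilde\lambda_1=\lambda_1$. We have $Z(\tilde p)\subset Z(p)$, so these sets are equal and $g$ vanishes at $\tilde p$. Taking the coefficient of $\tau$, we get
\begin{equation}\label{first}
\sum_{j=1}^{s-1}\sum_le_{jl}\,\delta_j\,\ev_{j+1}(a_{jl})=0.
\end{equation}
We apply this to lifts of two kinds.

Form $P=E\ot_{\kk(z)}E$, where $z$ acts as $\mu$ on the first factor and as $\lambda_s$ on the second. Embed $T_E(P)$ in a large $E'$. The element $\delta=1\ot1$ satisfies $\mu\delta=\delta\lambda_s$. Let $\Phi$ be the operator given by the left side of \eqref{eig} with $\lambda=\lambda_s$, and put $\pi=p_{s-1}^\top$ and $\eta=(0,\delta)^\top$. Then
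$$
p_0\Phi(\eta)=c_1\delta+c_2\delta\lambda_s=0,\qquad \Phi(\pi\xi)=\Theta_2\pi(\xi\lambda_s-\lambda_s\xi)\quad(\xi\in E').
$$
The column $\Theta_2\pi$ spans the right kernel of $p_0$. So by Lemma \ref{large} there is $\xi$ with $\Phi(\pi\xi+\eta)=0$. Keep $p_1,\dots,p_{s-2}$, replace $\pi$ by $\pi+\tau(\pi\xi+\eta)$, extend by Lemma \ref{spread}, and normalize. The resulting lift has $\tilde\lambda_j=\lambda_j$ for $1\le j\le s-2$ and $\delta_{s-1}=\delta$. Now \eqref{first} says that the class of $g_{s-1}$ lies in the kernel of
$$1\ot\ev_s:E\ot_{\kk(z)}N_{d-s+1}\rightarrow P.$$
This map is injective by induction, so $g_{s-1}\in E(y-\mu x)\Lambda$. By Lemma \ref{omega}, we can change the expression for $\hat g$ so that $g_{s-1}=0$.

Next fix $j\le s-2$, where $j\ge1$ in the first case and $j\ge2$ in the second. Embed $T_E(E\ot_\kk E)$ in a large $E'$. Replace $\lambda_j$ by $\lambda_j+\tau(1\ot1)$ and keep the other points among $p_1,\dots,p_{s-2}$. Lemmas \ref{solve} and \ref{spread} extend these points to a good lift, which we normalize. Now \eqref{first} says that $(1\ot\ev_{j+1})(g_j)=0$ in $E\ot_\kk E$. Hence $g_j=0$ by induction.

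In the first case we conclude that $g=0$. In the second case $\hat g\in Eu_1\Lambda$, so the class of $g$ in $N_d$ is zero. Every element of $N_d$ is a $\kk(z)$-multiple of the class of such a polynomial element, and the induction is complete.
\end{proof}

\subsection{The criterion}\label{critsec}

We now drop the assumption \eqref{geo}. By \cite[Lemma 1.2]{RRZ}, a connected graded algebra is twisted $3$-Calabi-Yau if and only if it has global dimension three and $\Ext^*_\Lambda(\kk,\Lambda)$ is one dimensional and concentrated in cohomological degree three. No growth condition is imposed.

\begin{theorem}\label{crit}
Let $w\ne0$ be a twisted potential of degree $s+1\ge4$ in two variables, and let $\Lambda=\bD(w)$. The following conditions are equivalent.
\begin{enumerate}
\item No nonzero element of $R$ has a linear left factor.
\item The complex \eqref{cx} is exact.
\item The complex \eqref{cx} is exact at $\Lambda^2(-s)$ in degree $2s-1$.
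\item $\Lambda$ is twisted $3$-Calabi-Yau.
\item $\Lambda$ is a domain.
\end{enumerate}
\end{theorem}
\begin{proof}
Propositions \ref{exact} and \ref{dom} show that 1 implies 2 and 5. The implications $5\Rightarrow1$ and $2\Rightarrow3$ are immediate.

Under condition 1, Proposition \ref{exact} applies also to the reversed potential. So the complex of left modules defined by the same three matrices is exact. Up to a shift, its free part is dual to that of \eqref{cx}, which gives 4. Conversely, under condition 4 the minimal resolutions of $\kk$ on the two sides are dual to each other. They therefore have ranks $1,2,2,1$, with the last generator in degree $s+1$. Hence $\dim R=2$ and $RV\cap VR=\kk w$, and \eqref{cx} is the minimal resolution. So $4\Rightarrow2$.

It remains to prove $3\Rightarrow1$. Let $0\ne f=\partial_\phi w=uh$ with $u\in V$, and put $\psi=\phi\nu$. Recall that $\partial_\phi f=f\partial_\psi$. We claim that there is $v\in V$ such that $f\in Fv$ and $R\cap vF\ne0$. If $\phi(u)\ne0$, then the equality $\phi(u)h=u(h\partial_\psi)$ gives successively $h\in uF$, $h\in u^2F$, and so on. Thus $f\in\kk u^s$ and we take $v=u$. If $\phi(u)=0$, then $f\partial_\psi=0$, so $f\in Fv$ for $v=\nu^{-1}(u)$. Since $\nu^{\ot s}$ preserves $R$, the polynomial $(\nu^{-1})^{\ot s}(f)$ lies in $R\cap vF$. This proves the claim.

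Take $0\ne vg\in R$. The column $\psi^\top g\in\Lambda^2(-s)$ has degree $2s-1$. It is a cycle, because the entries of $H\psi^\top g$ are $(\partial_if)g\in\Lambda vg=0$. Its entries are linearly dependent over $\kk$, whereas those of a nonzero boundary $(xa,ya)^\top$ with $a\in\Lambda_{s-2}$ are independent. So condition 3 fails.
\end{proof}

\section{The other three series}

We return to an arbitrary space $V$, of dimension $m$, and a two dimensional space $R=\langle f_1,f_2\rangle\subset V^{\ot s}$.

\subsection{A sufficient condition for global dimension two}

The argument of this subsection is a linear analogue of the Euler characteristic estimates used for two-complexes with nonpositive immersions (see \cite{HW}).

\begin{theorem}\label{inert}
Suppose that no nonzero element of $R$ is reducible. Suppose also that neither the row $(f_1,f_2)$ nor the column $(f_1,f_2)^\top$ is a product of two matrices over $F_+$, the first of which has two columns. Then $\Lambda$ is $s$-Koszul of global dimension two.
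\end{theorem}
\begin{proof}
For a finitely generated graded right $F$-module $G$, put
$$\chi_n(G)=\dim G_n-(m-1)\sum_{i<n}\dim G_i.$$
This function is additive, and on a free module it counts the generators of degree at most $n$. The {\it support} of a subspace $C\subset W\ot R$ is the least subspace $U\subset W$ with $C\subset U\ot R$.

We first prove the following claim. If $Q$ is generated by the support of $C\subset Q_{n-s}\ot R$, and $C$ maps to zero in $Q_{n-1}\ot V$, then
\begin{equation}\label{loc}
\chi_{n-1}(Q)\le-\dim C.
\end{equation}
We may assume that $n=s$ and $C\ne0$. Choose $U\subset Q_0$ of least dimension such that $C'=C\cap(U\ot R)\ne0$. By induction on $\dim C$, the claim holds for $Q/UF$ and $C/C'$. So we may assume that $Q=UF$ and $C=C'$. We have $\dim U\le2$, and any plane in $\kk^2\ot\kk^2$ contains a nonzero decomposable tensor. Hence $(\dim U,\dim C)$ is $(1,1)$, $(1,2)$ or $(2,1)$.

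Let $g_1,\dots,g_r\in U\ot F_+$ be the elements of degree less than $s$ in a homogeneous basis of the kernel of $U\ot F\rightarrow Q$. Then $\chi_{s-1}(Q)=\dim U-r$ and $C\subset\sum g_jF_+$. In the first case $r\ge2$ by irreducibility. In the second and third cases $r\ge3$, by the hypothesis on the row and on the column respectively. This proves \eqref{loc}.

Next we show by induction on $n\ge 0$ that $\chi_n(G)>0$ for every nonzero graded submodule $G\subset\Lambda_{>n-s}/\Lambda_{>n}$. This is clear if $G=G_n$. Otherwise, lift the kernel of $G_{n-1}\ot V\rightarrow G_n$ isomorphically to a subspace $C\subset\Lambda_{n-s}\ot R$. Let $G'\subset\Lambda_{\ge n-s}/\Lambda_{\ge n}$ be generated by $G_{<n}$ and the support of $C$. Applying \eqref{loc} to $G'/G_{<n}$, we get
$$
\chi_n(G)\ge\chi_{n-1}(G)-\dim C\ge\chi_{n-1}(G')>0.
$$

Finally, let $C$ be the kernel of $\Lambda_{n-s}\ot R\rightarrow\Lambda_{n-1}\ot V$. If $C\ne0$, then by \eqref{loc} its support generates a submodule of $\Lambda_{\ge n-s}/\Lambda_{\ge n}$ on which $\chi_{n-1}$ is negative. We have just excluded this. Hence $0\rightarrow\Lambda\ot R\rightarrow\Lambda\ot V\rightarrow\Lambda$ is a resolution of $\kk$.
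\end{proof}

The hypotheses never hold for $m=2$, but they can be satisfied for all $m\ge3$ and all $s$. An example is $R=\langle x^s+y^s,y^s+z^s\rangle$. Each of its nonzero elements involves at least two of the three powers and is irreducible. A forbidden matrix factorization would give, after contracting on both sides, that ${\rm diag}(x^{s-2},y^{s-2},z^{s-2})$ has rank at most two over $\DD$.

\subsection{Failure of exactness in high degrees}

For $q\in\kk\setminus\{0,1\}$, put $a=x+y$ and $u=z^{s-2}$, and consider the algebras
\begin{align*}
\Lambda_7(q)&=\kk\langle x,y,z\rangle/\big(xuy-qyux,\ a^s\big),\\
\Lambda_{10}(q)&=\kk\langle x,y\rangle/\big(a(xy-qyx),\ (xy-qyx)(qx+y)\big),\\
\Lambda_{11}(q)&=\kk\langle x,y,z,v\rangle/\big(xuy-qyux,\ av^{s-2}(qx+y)\big).
\end{align*}
They satisfy Conditions 7, 10 and 11 respectively. The second has $s=3$, and in the other two $s\ge3$ is arbitrary.

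\begin{theorem}\label{unb}
Let $\Lambda$ be one of these three algebras. If $q$ is not a root of unity, then $\Lambda$ is $s$-Koszul. If $q$ is a root of unity of odd order $e$, then $\Lambda$ is not $s$-Koszul, but its generalized Koszul complex is exact in all degrees less than $e$.
\end{theorem}
\begin{proof}
Put $e=\infty$ if $q$ is not a root of unity. Let $U=\langle x,y\rangle$, and define $\theta\in GL(U)$ by $\theta(x)=qx$ and $\theta(y)=y$. For any basis $c,c'$ of $U$,
\begin{equation}\label{wedge}
c\ot\theta(c')-c'\ot\theta(c)\in\kk^*(x\ot y-qy\ot x).
\end{equation}
Put $b=a$ for $\Lambda_7(q)$ and $b=\theta(a)$ for the other two algebras, and let $b_i=\theta^i(b)$.

{\it The algebras $\Lambda_7(q)$ and $\Lambda_{11}(q)$.} Denote the first relation by $f$ and the second by $g=g'b=ag''$. The algebra is graded by {\it patterns}, that is, by words in the symbols $U,z,v$. The component of the bar complex with a given pattern involves only the subintervals of this pattern. So the corresponding component of $\Tor^\Lambda(\kk,\kk)$ can be computed over a quotient of the path algebra of a linear quiver, whose spaces of arrows are the successive symbols of the pattern. In particular, we may choose a separate basis for each occurrence of $U$.

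Fix a pattern of length less than $e$. Each occurrence of $U$ lies in a unique maximal subword $U(uU)^n$, whose symbols $U$ we number from $0$ to $n$. At the $i$-th of them choose the ordered basis $a_i=\theta^{i-n}(a)>b_i$. It is a basis because $n+1<e$, except for $\Lambda_7(q)$ with $n=0$, where we take any basis containing $a$.

By \eqref{wedge}, the lexicographic leading word of each occurrence of $f$ is $a_iub_{i+1}$. Each occurrence of $g$ is a monomial. It can meet a subword with $n\ge1$ only by ending in $b_0$ or by starting with $a_n$. Hence the leading words do not overlap, apart from the overlaps of the monomial $a^s$ with itself. The relations thus form a Gr\"obner basis. The Anick chains \cite{An1,AG} of homological degree at least three are absent for $\Lambda_{11}(q)$, and for $\Lambda_7(q)$ they are those of $\kk[a]/(a^s)$. So in degrees less than $e$ the minimal resolution has the $s$-Koszul shape, and the generalized Koszul complex is exact there.

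Let $e$ be finite, and choose $n\ge1$ with $b_n=a$. By \eqref{wedge}, $b_iux$ is proportional to $xub_{i+1}$ modulo $f$. So for $c=(ux)^ng''$ the product $gc$ is proportional to $g'(xu)^ng$ modulo $g'FfF$. Thus $gc\in F_+RF$, which means that $g\ot c\in K_2$ is a cycle. Expand polynomials with the pattern of $c$ using the basis $x,b_i$ at the $i$-th symbol $U$, for $1\le i\le n$. Every term of a multiple of $f$ or $g$ contains one of these $b_i$, while $c$ contains none. Hence $c\ne0$ in $\Lambda$. The boundaries in $K_2$ form the space $a^s\ot a\Lambda$ for $\Lambda_7(q)$ and are zero for $\Lambda_{11}(q)$. Since $c$ starts with $z$, our cycle is not a boundary.

{\it The algebra $\Lambda_{10}(q)$.} Put $f=xy-qyx$ and $\Gamma=F/(f)$. Using the bases $\theta^{i-d+1}(a),b_i$ for $0\le i<d$ together with \eqref{wedge}, we see that
\begin{equation}\label{span}
F_d\subset bF+Fa+FfF\qquad(0<d<e).
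\end{equation}
Since $af=fb=0$ in $\Lambda$, induction on $d$ gives $f\Lambda_df\subset f^2\kk[f]$ for $d<e$. The powers of $x$ form bases of $\Gamma/\Gamma a$ and of $\Gamma/b\Gamma$. So in degrees less than $e$ the ideal $\Lambda f\Lambda$ is spanned by the elements $x^if^jx^l$ with $j\ge1$, and in these degrees
$$\HH_\Lambda\le\frac1{(1-t)^2(1-t^2)}=\frac1{1-2t+2t^3-t^4}.$$
The right side is the series that exactness would give. A first failure of exactness would make a coefficient of $\HH_\Lambda$ larger, so there is none below degree $e$.

Now let $e$ be finite and odd. Then $b_{e-1}=a$, so $bx^{e-1}\in Fa+FfF$. Hence in $\Lambda$ the element $bx^{e-1}f$ is a sum of elements $cf^j$ with $j\ge2$ and $c$ of odd degree less than $e$. By \eqref{span} and induction on this odd degree, all of them lie in $b\Lambda f^2$. Thus $bh=0$ for some $h\in x^{e-1}f+\Lambda f^2$.

To see that $h\ne0$, note that $FfF/FfF_+$ is the free left $\Gamma$-module on $f$, because $\Gamma$ has global dimension two. In this module the defining ideal of $\Lambda$ maps onto $\Gamma af$ and $Ff^2$ maps to zero, while $x^{e-1}\notin\Gamma a$. So $h\ne0$. The differential $K_3\rightarrow K_2$ sends $afb\ot h$ to $af\ot bh=0$, and hence $\Lambda$ is not $3$-Koszul.
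\end{proof}

\section{Main result, consequences and open problems}

\subsection{The main result}\label{main_res}

Our results add the following to the classification in \cite[Subsection 5.1]{MV}.

\begin{theorem}\label{main}
Consider the algebras $\Lambda=T_\kk V/(R)$ with $R\subset V^{\ot s}$, $\dim R=2$ and $s\ge3$.
\begin{enumerate}
\item Under Condition 8, $\Lambda$ is $s$-Koszul if and only if no nonzero element of $R$ has a linear factor, and if and only if $\Lambda$ satisfies the extra condition.
\item Every pair $(A,M)$ of Condition 8 comes from an $s$-Koszul algebra. Consequently, the only pairs of Conditions 1--11 that do not come from $s$-Koszul algebras are those of Condition 9, of Condition 7 with $\dim V=2$ and $s=3$, and of Condition 11 with $\dim V=2$ and $s\le4$.
\item Under each of Conditions 7, 10 and 11, there is no bound depending only on $s$ and $\dim V$ such that exactness of the generalized Koszul complex up to this degree implies $s$-Koszulity.
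\item If $\Lambda$ is not $s$-Koszul, then its relations admit one of the factorizations excluded in Theorem \ref{inert}.
\end{enumerate}
\end{theorem}
\begin{proof}
A free factor does not change $\Tor_i(\kk,\kk)$ for $i\ge2$, and under Condition 8 the generalized Koszul complex of $\bD(w)$ is \eqref{cx}. So item 1 follows from Theorem \ref{crit} and Lemma \ref{irr}. Items 3 and 4 follow from Theorems \ref{unb} and \ref{inert}.

All cases of item 2 other than 8(b) are in \cite[Subsection 4.5]{MV}. In the case 8(b) we have $\nu={\rm diag}(\nu_1,\nu_2)$, where $\nu_1^s\nu_2=\nu_1\nu_2^s=1$ and $\nu_1^i\nu_2^{s+1-i}\ne1$ for $2\le i\le s-1$. The potential is
$$w=\sum_{i=0}^s\nu_1^ix^iyx^{s-i}+\sum_{i=0}^s\nu_2^iy^ixy^{s-i}.$$
(The upper limits of summation printed in \cite{MV} are too large by one.) Write $w=\sum x_ix_jw_{ij}$. We must show that $\sum\alpha_i\beta_jw_{ij}\ne0$ for all nonzero $\alpha,\beta\in\kk^2$. We have
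$$w_{12}=\nu_1x^{s-1}+y^{s-1},\qquad w_{21}=x^{s-1}+\nu_2y^{s-1},$$
while $w_{11}$ and $w_{22}$ are nonzero and homogeneous in $y$, of degrees $1$ and $s-2$. So $w_{11}$ and $w_{22}$ are independent for $s>3$. For $s=3$ they are proportional to $yx+\nu_1xy$ and $xy+\nu_2yx$, which are independent because $\nu_1\nu_2\ne1$. If the sum vanishes, we therefore get $\alpha_1\beta_1=\alpha_2\beta_2=0$. Then exactly one of $\alpha_1\beta_2$ and $\alpha_2\beta_1$ is nonzero, and the sum is a nonzero multiple of $w_{12}$ or $w_{21}$, a contradiction. By Theorem \ref{crit}, $\bD(w)$ is $s$-Koszul.
\end{proof}

Item 2 completes the list of $\Ext$-algebras $A\ltimes M$ of $s$-Koszul algebras with two relations. It gives positive answers to Problem 2 of \cite{MV} and to Problem 3 for two generators. Item 1 solves Problem 4 for Condition 8.

\subsection{Some consequences and problems}

\begin{coro}
The connected graded twisted $3$-Calabi-Yau algebras generated by two elements of degree one are exactly the algebras $\bD(w)$, where $w$ is a nonzero twisted potential of degree at least four satisfying \eqref{geo}. All of them are domains.
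\end{coro}
\begin{proof}
Such an algebra is defined by a twisted potential of some degree $s+1$ by \cite{BSW}. The case $s=2$ is impossible, since the Hilbert series would be $1+2t+2t^2+t^3+t^6+\cdots$. Now apply Theorem \ref{crit}.
\end{proof}

The next corollary shows that the finiteness question for Hilbert series in \cite[Problem 7]{MV} has a negative answer already for two relations.

\begin{coro}
Algebras with two generators and two cubic relations have infinitely many Hilbert series. The same holds for algebras with three generators and two relations of any fixed degree $s\ge3$.
\end{coro}
\begin{proof}
If $q$ has odd order $e$, then the Hilbert series of $\Lambda_{10}(q)$ and $\Lambda_7(q)$ agree in degrees less than $e$ with the fixed series that exactness would give, but are not equal to them.
\end{proof}

Theorem \ref{unb} shows that a complete criterion for the remaining series must be able to detect roots of unity. In our examples the obstruction is that an orbit of $\theta$ on the projective line meets a given point.

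\begin{Ques}
Under Conditions 7, 10 and 11, can $s$-Koszulity be expressed by finitely many algebraic conditions together with finitely many such orbit conditions?
\end{Ques}

The construction of good sequences uses the potential through Lemmas \ref{irr} and \ref{atom}, which restrict the factorizations of its relations and of its Hessian. This suggests a question for more variables.

\begin{Ques}
Let $w$ be a twisted potential in $n\ge3$ variables whose Hessian is not a product of two noninvertible $n\times n$ matrices over the free algebra. Is $\bD(w)$ twisted $3$-Calabi-Yau?
\end{Ques}

\end{document}
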